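\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\st}{\mathrm{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A positive commutator loop on an overtwisted sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hedicke's theorem that the overtwisted
contact structure on $S^3$ with Hopf invariant $-1$ is non-orderable.
The contractible positive loop is the commutator of the Hopf action with
one explicit contactomorphism. The same contactomorphism has no
translated points.
\end{abstract}

\maketitle

\section{Introduction}

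Eliashberg and Polterovich \cite{EP} attached to every closed cooriented
contact manifold a natural relation on the universal cover of the
identity component of its contactomorphism group. The manifold is called
orderable if this relation is a partial order. They asked what happens
for overtwisted manifolds \cite[Section 1.9]{EP}, and the first case was
recently settled by Hedicke \cite{H}. Let $\xi$ be the overtwisted
contact structure on $S^3$ whose Hopf invariant in the quaternionic
frame is $-1$.

\begin{theorem}[{\cite[Theorem 1.1]{H}}]\label{thmmain}
There is a contractible positive loop of contactomorphisms of
$(S^3,\xi)$. Hence $(S^3,\xi)$ is non-orderable.
\end{theorem}

The purpose of this note is to write down such a loop and to verify its
two properties by hand.

\begin{remark}
The proof in \cite{H} applies a criterion of Hedicke and Shelukhin
\cite[Theorem 1.10]{HS}, which rests on the contraction of skeleton
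complements in open books, on fragmentation, and on estimates for the
contact Hofer norm. Its hypothesis is verified with the theory of
non-loose Legendrian unknots \cite{EF,Et,V}. None of these tools is
needed here.
\end{remark}

A point $p$ is a \textit{translated point} \cite{S} of a
contactomorphism $f$ for a contact form $\eta$ if $(f^*\eta)_p=\eta_p$
and $f(p)$ lies on the Reeb orbit of $\eta$ through $p$. Following Cant's
examples on the standard spheres \cite{C}, Hedicke also found a
contactomorphism of $(S^3,\xi)$ without translated points for a suitable
contact form. Our construction gives this at no extra cost. In the
statement, $\xi$ is represented by the Hopf-invariant model
\eqref{eq_alpha} below.

\begin{theorem}[cf.\ \cite{H}]\label{thm_translated}
There is a contactomorphism of $(S^3,\xi)$, contact isotopic to the
identity, that has no translated points for any contact form invariant
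under the Hopf action.
\end{theorem}

\subsection*{Outline of the proof of Theorem \ref{thmmain}}
The Hopf action $\phi_t$ preserves $\xi$, and its generator $X$ is
positively transverse to $\xi$ outside a solid torus. This solid torus
lies in a copy of the standard $S^1\times\C$, in which $X$ has the
contact Hamiltonian $|w|^2-1$. A cut-off translation $g$ of $\C$ that
displaces the disc $\{|w|^2\leq 2\}$ therefore makes $X+g_*X$ positive
everywhere. A symmetry of $\xi$ reversing $X$ then provides $g'$ such
that $X+g'_*X$ is negative. Thus $g_*X-g'_*X$ is positive, and so is
$f_*X-X$ for $f=(g')^{-1}g$. This says that the loop
$\phi_{-t}f\phi_tf^{-1}$ is positive. It is contractible because $f$ is
contact isotopic to the identity.

\section{Background}

\subsection{Overtwisted contact structures on the sphere}
On the unit sphere $S^3\subset\C^2$ we write $z_j=|z_j|e^{i\theta_j}$ and
\[
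u=|z_1|^2,\qquad
\lambda_j=|z_j|^2d\theta_j=\operatorname{Im}(\bar z_j\,dz_j),\qquad
\alpha_{\st}=\lambda_1+\lambda_2 .
\]
We orient $S^3$ by $\alpha_{\st}\wedge d\alpha_{\st}$. The
\textit{quaternionic frame} is
\[
X=(iz_1,iz_2),\qquad Y=(-\bar z_2,\bar z_1),\qquad
Z=(-i\bar z_2,i\bar z_1).
\]
The flow of $X=\partial_{\theta_1}+\partial_{\theta_2}$ is the
\textit{Hopf action} $\phi_t(z)=e^{it}z$, $t\in\R/2\pi\Z$.

The \textit{Hopf invariant} of a cooriented plane field $\ker\eta$ is
that of the map
$(\eta(X),\eta(Y),\eta(Z))\colon S^3\to\R^3\setminus\{0\}\simeq S^2$,
where the Hopf map $(|z_1|^2-|z_2|^2,\,2z_1\bar z_2)$ has invariant $+1$.
A contact structure is \textit{overtwisted} if there is an embedded disc
tangent to it exactly at one interior point and along the boundary
\cite[Section 4.5]{G}. By Eliashberg's classification \cite{El}, two
positive overtwisted contact structures on $S^3$ with the same Hopf
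invariant are isotopic. We use this only to recognise our model as $\xi$.

\subsection{Orderability and positive vector fields}
All contactomorphisms below preserve the coorientation. A vector field
$V$ on a contact manifold $(M,\ker\alpha)$ is \textit{positive}, written
$V>0$, if $\alpha(V)>0$ everywhere. Sums of positive vector fields are
positive, and so are their push-forwards under contactomorphisms. A loop
of contactomorphisms is \textit{positive} if the time-dependent vector
field generating it is positive at all times. A closed contact manifold
is non-orderable if and only if it admits a contractible positive loop
\cite[Criterion 1.2.C]{EP}.

Every function $H$ equals $\alpha(V)$ for a unique contact vector field
$V$. This field depends locally on its \textit{contact Hamiltonian} $H$,
and its flow preserves $\alpha$ if $H$ is invariant under the Reeb flow
\cite[Section 2.3]{G}.

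The idea of gaining positivity by multiplying a loop with its conjugates
is due to Eliashberg and Polterovich \cite[Proposition 2.1.B]{EP}. The
contractible positive loops of Eliashberg, Kim and Polterovich
\cite{EKP} on the standard spheres are built from circle actions and a
conjugate of one of them. Closest to our argument is the work of Casals
and Presas \cite{CP}. They multiply a non-negative circle action on
$S^1\times S^2$ with its conjugate by a small cut-off translation in a
chart $S^1\times D^2$. From this they obtain positive loops on
overtwisted manifolds, including $(S^3,\xi)$, and leave their
contractibility open. We use the same kind of translation, but we apply
it to an action whose Hamiltonian changes sign, and in a chart of
infinite radius. The change of sign allows the action to be conjugate to
its inverse, and this is what yields contractibility.

\section{Proofs}

\subsection{A contact form for the sphere}
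Consider the smooth $1$-form
\begin{equation}\label{eq_alpha}
\alpha=(3u-2)\lambda_1+(3u-1)\lambda_2=a\,d\theta_1+b\,d\theta_2,
\end{equation}
where $a=u(3u-2)$ and $b=(1-u)(3u-1)$. It is invariant under $\phi_t$,
and
\begin{equation}\label{eq_h}
\alpha(X)=a+b=2u-1 .
\end{equation}
The involution $\sigma(z_1,z_2)=(\bar z_2,\bar z_1)$ pulls back
$u,\lambda_1,\lambda_2$ to $1-u,-\lambda_2,-\lambda_1$, and
$\sigma\phi_t=\phi_{-t}\sigma$. Hence
\begin{equation}\label{eq_sigma}
\sigma^*\alpha=\alpha,\qquad \sigma_*X=-X .
\end{equation}

\begin{lemma}\label{lem_model}
The plane field $\ker\alpha$ is a positive overtwisted contact structure
with Hopf invariant $-1$.
\end{lemma}

\begin{proof}
We have
$\alpha\wedge d\alpha=(a'b-ab')\,\alpha_{\st}\wedge d\alpha_{\st}$ and
$a'b-ab'=6u^2-6u+2>0$. On the disc
$\{z_2\in\R_{>0},\ u\leq 2/3\}$ the form $\alpha$ restricts to
$(3u-2)\lambda_1$, which vanishes exactly at the centre and along the
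boundary. So $\ker\alpha$ is overtwisted.

Since $\alpha=(3u-2)\alpha_{\st}+\lambda_2$ and $\alpha_{\st}$ vanishes
on $Y$ and $Z$, we find
\[
\bigl(\alpha(X),\ \alpha(Y)+i\alpha(Z)\bigr)
=\bigl(|z_1|^2-|z_2|^2,\ iz_1z_2\bigr)\in\R\times\C .
\]
Up to a rotation and a rescaling of the factor $\C$, this is the Hopf
map precomposed with the reflection $(z_1,z_2)\mapsto(z_1,\bar z_2)$.
Its Hopf invariant is therefore $-1$.
\end{proof}

From now on $\xi=\ker\alpha$. As $u$ runs from $0$ to $1$, the vector
$(a,b)$ turns through the angle $3\pi/2$, so this is the usual model of a
Lutz twist along a Hopf fibre, which also appears in \cite{H}.

\subsection{Displacing a solid torus}
Let $S^1\times\C$ have coordinates $\tau\in\R/2\pi\Z$ and $w=x+iy$, and
the contact form
\[
\beta=d\tau+x\,dy-y\,dx=d\tau+|w|^2\,d(\arg w).
\]
Its Reeb field is $\partial_\tau$. Put $U=\{u<1/\sqrt3\}\subset S^3$.

\begin{lemma}\label{lem_chart}
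There are coordinates $(\tau,w)$ identifying $U$ with all of
$S^1\times\C$ in which $\alpha=(1-3u^2)\beta$ and $\beta(X)=|w|^2-1$.
\end{lemma}

\begin{proof}
On $U$ we have $z_2\neq0$ and $2-3u>0$. Set
\[
\tau=-\theta_2,\qquad
w=\sqrt{\frac{2-3u}{1-3u^2}}\;\bar z_1e^{2i\theta_2}.
\]
The map $(-\theta_2,\bar z_1e^{2i\theta_2})$ is a diffeomorphism from $U$
onto the product of $S^1$ and an open disc. The square root rescales this
disc radially, and
\[
|w|^2=\frac{-a}{1-3u^2},\qquad
\frac{d|w|^2}{du}=\frac{6u^2-6u+2}{(1-3u^2)^2}>0 .
\]
As $|w|\to\infty$ for $u\to1/\sqrt3$, the map
$(\tau,w)\colon U\to S^1\times\C$ is a diffeomorphism. Since
$\arg w=2\theta_2-\theta_1$,
\[
(1-3u^2)\beta=-(1-3u^2)\,d\theta_2-a\,(2\,d\theta_2-d\theta_1)
=a\,d\theta_1+b\,d\theta_2=\alpha .
\]
Finally $d\tau(X)=-1$ and $d(\arg w)(X)=1$, so $\beta(X)=|w|^2-1$.
\end{proof}

\begin{lemma}\label{lem_displace}
There is a contact flow $g_s$ on $(S^3,\xi)$ such that $g=g_3$ satisfies
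$X+g_*X>0$.
\end{lemma}

\begin{proof}
The flow $(\tau,x,y)\mapsto(\tau-sy,\,x+s,\,y)$ on $U=S^1\times\C$
preserves $\beta$ and has the contact Hamiltonian $-2y$. Choose a
compactly supported function $\chi$ on $\C$ equal to $1$ on
$\{|w|\leq5\}$. Let $g_s$ be the contact flow with Hamiltonian
$-2y\chi(w)$ with respect to $\beta$, extended to $S^3$ by the identity.
This Hamiltonian does not depend on $\tau$, so $g_s^*\beta=\beta$.

Let $K=\{|w|^2\leq2\}\subset U$. Since $3+\sqrt2<5$, the cut-off does not
affect the trajectories starting in $K$ up to time $3$, and
$w(g(p))=w(p)+3$ for $p\in K$. Since $3>2\sqrt2$, it follows that
$g(K)\cap K=\emptyset$. For $p\in U$, Lemma \ref{lem_chart} and
$g^*\beta=\beta$ give
\[
\beta_{g(p)}(X+g_*X)=\bigl(|w(g(p))|^2-1\bigr)+\bigl(|w(p)|^2-1\bigr).
\]
Both terms are at least $-1$. One of them exceeds $1$, because $p$ and
$g(p)$ do not both lie in $K$. Hence $X+g_*X$ is positive on $U$.

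Outside $U$ we have $g_*X=X$ and $u\geq1/\sqrt3>1/2$, so $X+g_*X=2X$ is
positive there by \eqref{eq_h}.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain} and Theorem \ref{thm_translated}}
Put $g'=\sigma g\sigma$. By \eqref{eq_sigma} and Lemma
\ref{lem_displace},
\[
-X-g'_*X=\sigma_*(X+g_*X)>0 .
\]
Adding $X+g_*X>0$ gives $g_*X-g'_*X>0$. We push this forward by
$(g')^{-1}$ and obtain
\begin{equation}\label{eq_key}
f_*X-X>0,\qquad\text{where } f=(g')^{-1}g=\sigma g^{-1}\sigma g .
\end{equation}
The contact isotopy $f_s=\sigma g_s^{-1}\sigma g_s$, $s\in[0,3]$, joins
the identity to $f$.

Since $f\phi_tf^{-1}$ is the flow of $f_*X$, the loop
\[
\ell_t=\phi_{-t}\,f\,\phi_t\,f^{-1},\qquad t\in\R/2\pi\Z,
\]
is generated by $-X+(\phi_{-t})_*f_*X=(\phi_{-t})_*(f_*X-X)$. This is
positive by \eqref{eq_key}. The loops $\phi_{-t}f_s\phi_tf_s^{-1}$ are
all based at the identity and form a homotopy from the constant loop to
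$\ell_t$. Theorem \ref{thmmain} follows.\qed

Now let $\eta$ be a contact form for $\xi$ invariant under $\phi_t$, with
Reeb field $R$, and put $h=\eta(X)$. Evaluating
$0=\mathcal L_X\eta=dh+\iota_Xd\eta$ on $R$ shows that $h$ is constant
along Reeb orbits. At a translated point $p$ of $f$ we would have
\[
\eta_{f(p)}(f_*X)=(f^*\eta)_p(X)=h(p)=h(f(p))=\eta_{f(p)}(X),
\]
contradicting \eqref{eq_key}. Theorem \ref{thm_translated} follows.\qed

\begin{remark}
The argument only needs a contact circle action with generator $X$, a
contact involution reversing $X$, and a contact chart $S^1\times\C$ in
which $\beta(X)=|w|^2-1$ and outside of which $X$ is positive. It
therefore also recovers two known tight examples.
\begin{enumerate}
\item For $(S^3,\ker\alpha_{\st})$, see \cite{EKP}, take
$X=\partial_{\theta_1}-\partial_{\theta_2}$, the involution
$(z_1,z_2)\mapsto(z_2,z_1)$, and the chart
$(\tau,w)=(\theta_2,z_1/|z_2|)$ on $\{z_2\neq0\}$.
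\item For $S^1\times S^2$, see \cite{HS}, use the contact form
$z\,d\theta+r^2d\varphi$, where $r^2+z^2=1$. Take $X=\partial_\theta$,
the involution $(\theta,\varphi,z)\mapsto(-\theta,\varphi,-z)$, and the
chart $(\tau,w)=(-\theta,\,re^{i(\varphi+\theta)}/\sqrt{r^2-z})$ on
$\{r^2>z\}$.
\end{enumerate}
\end{remark}

\end{document}
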